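\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,enumerate,bm}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand\mb{\mathbf}
\newcommand{\vp}{\varphi}
\newcommand{\imp}{\rightarrow}
\newcommand{\ipc}{{\sf IPC}}
\newcommand{\ha}{{\sf HA}}
\newcommand{\czf}{{\sf CZF}}
\newcommand{\izf}{{\sf IZF}}
\newcommand{\zfc}{{\sf ZFC}}
\newcommand{\markov}{{\sf MP}}
\newcommand{\ac}{{\sf AC}_\omega}
\newcommand{\dc}{{\sf DC}}
\newcommand{\rdc}{{\sf RDC}}
\newcommand{\pax}{{\sf PAx}}
\newcommand{\rea}{{\sf REA}}
\newcommand{\fo}{\Vdash}
\newcommand{\pair}[1]{\langle{#1}\rangle}
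\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\DeclareMathOperator{\exc}{Exc}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\op}{op}
\newcommand{\ax}[1]{\smallskip\noindent\textbf{#1.}}

\title[Admissible rules of intuitionistic set theories]{The admissible rules of intuitionistic set theories, with and without Markov's principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{Primary: 03F50; Secondary: 03B20, 03E70, 03F55}

\begin{abstract}
We determine the propositional admissible rules of $\izf$, and of every extension of $\czf$ by any of Full Separation, Powerset, the Regular Extension Axiom, countable choice, (relativised) dependent choice and Markov's principle. Only two answers occur. Without Markov's principle the admissible rules are those of intuitionistic propositional logic. For $\izf$ this solves a problem of Iemhoff and Passmann. With Markov's principle they form a strictly smaller system, the same for all these theories. We axiomatize it, characterize it by finite models, and show that it is coNEXP-complete. Both results rest on one derived rule, which is obtained from a version of generic realizability with truth whose realizers may raise exceptions.
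\end{abstract}

\maketitle

\section{Introduction}

Independence of premise belongs to a family of rules that intuitionistic systems obey without proving the corresponding implications. A propositional rule $A/B$ is \emph{admissible} in a theory $T$ if $T\vdash\sigma A$ implies $T\vdash\sigma B$ for every substitution $\sigma$ of sentences for atoms. The basic examples are the Kreisel--Putnam rule and Visser's rules. With $\Gamma$ standing for $\bigwedge_{i<m}(A_i\imp B_i)$, these are
\[
{\sf KP}\ \ \frac{\neg A\imp B\lor C}{(\neg A\imp B)\lor(\neg A\imp C)}
\qquad\qquad
{\sf V}_m\ \ \frac{(\Gamma\imp A_m\lor A_{m+1})\lor C}{\bigvee_{i<m+2}(\Gamma\imp A_i)\lor C}\,.
\]
For intuitionistic propositional logic $\ipc$ and Heyting arithmetic $\ha$ the picture is complete.

\begin{theorem}\label{known}\leavevmode
\begin{enumerate}[\rm(i)]
\item {\rm(Iemhoff \cite{I01})} $A/B$ is admissible in $\ipc$ iff $B$ can be derived from $A$ using $\ipc$ and the rules ${\sf V}_m$.
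\item {\rm(Visser \cite{V99})} $\ha$ and $\ipc$ have the same admissible rules.
\item {\rm(Je\v r\'abek \cite{J07})} Admissibility in $\ipc$ is coNEXP-complete.
\end{enumerate}
\end{theorem}

Much less is known for set theories with Collection. Frittaion, Nemoto and Rathjen \cite{FNR} prove restricted independence of premise rules for the theories obtained from $\czf$ by adding any selection of
\[ \text{Full Separation},\quad \text{Powerset},\quad \rea,\quad \ac,\quad \dc,\quad \rdc,\quad \pax,\quad \markov. \]
We call these theories \emph{standard}. A standard theory is \emph{plain} if neither the Presentation Axiom $\pax$ nor Markov's principle $\markov$ has been selected. Thus $\czf$, $\czf+\rea$, $\izf$ and $\izf+\rdc$ are plain. We determine all propositional admissible rules of the plain theories and of the standard theories with $\markov$. The consistency of $\sf ZF$ is assumed, and is used only to show that rules are not admissible.

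\begin{theorem}[see Theorems \ref{with}, \ref{without} and \ref{complexity}]\label{main}
Let $T$ be a standard theory.
\begin{enumerate}[\rm(i)]
\item If $T$ is plain, its admissible rules are exactly those of $\ipc$.
\item If $T$ includes $\markov$, then $A/B$ is admissible in $T$ iff $B$ is derivable from $A$ in the calculus $\sf M$ of Definition \ref{calculus}. This relation does not depend on $T$, lies strictly between derivability and admissibility in $\ipc$, and is coNEXP-complete.
\end{enumerate}
\end{theorem}

The case of $\izf$ is listed as open by Iemhoff and Passmann \cite[Table 1]{IP23}.\footnote{In the arXiv version that table also marks the rules of $\izf$ as different from those of $\ipc$. By Theorem \ref{main} they are the same.} Both parts come from the following rule. It says that a computation can find out which alternative holds, provided that it may also answer with one of the antecedents in the hypothesis.

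\begin{theorem}[splitting rule, see Section \ref{derived}]\label{split}
Let $T$ be standard, let $S$ be a $\Sigma^0_1$ sentence, and let $\Gamma=\bigwedge_{i<m}(\alpha_i\imp\beta_i)$. Suppose that $m\le r$, $r>0$ and
\[ T\vdash S\land\Gamma\imp\textstyle\bigvee_{m\le i<r}\alpha_i. \]
Then there are $\Sigma^0_1$ sentences $S_0,\dots,S_{r-1}$ such that
\[ T\vdash S\land\Gamma\imp\textstyle\bigvee_{i<r}S_i \qquad\text{and}\qquad T\vdash S\land\Gamma\land S_i\imp\alpha_i\quad(i<r). \]
If $T$ is plain, they can be chosen so that moreover $T\vdash S\imp\bigvee_{i<r}S_i$.
\end{theorem}

Here the $\alpha_i$ and $\beta_i$ are arbitrary formulas of set theory. The two cases of Theorem \ref{main} differ only in whether the computation must halt when $\Gamma$ fails.

Problem 1.4 of \cite{FNR} asks whether $T\vdash\neg\psi\imp\exists y^\sigma\,\vp$ implies $T\vdash\exists y^\sigma\,(\neg\psi\imp\vp)$ for a finite type $\sigma$. For the type of natural numbers we obtain a positive answer when $T$ is plain, and a negative one when $T$ includes $\markov$ (Corollary \ref{ipr} and Theorem \ref{complexity}). We do not treat higher types. One group of standard theories is also left undecided.

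\begin{problem}
Is $\czf+\pax$ closed under Visser's rules?
\end{problem}

\subsection{Exceptions in generic realizability}
We start from Rathjen's realizability with truth \cite{R05,R08}, which builds on McCarty's generic realizability \cite{M84}. There a true negation has a trivial realizer, and this is what \cite{FNR} exploits. A true implication $\alpha\imp\beta$ need not have a realizer. We give it one, which raises an exception when it is called. The exception is permitted if $\alpha$ is true, and a permitted exception realizes every true formula.

In $\czf$ the permitted exceptions form a class that need not be a set, and this endangers Bounded Separation. We therefore let the permissions vary over a Kripke frame, and use Subset Collection to show that the realizers of a bounded formula are generated by a set (Lemma \ref{small}). Termination comes from a second reading of the same realizers, in which truth is ignored and all exceptions are permitted.

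Several ingredients have precedents. Permitted exceptions are a computational form of Friedman's translation \cite{F78}; compare P\'edrot and Tabareau \cite{PT18}. Varying the parameter of that translation over a frame is an idea of Coquand and Hofmann \cite{CH99}. The treatment of implication in Lemma \ref{small} is a propositional version of the exponentiation of containers \cite{ALS10}. The link between Visser's rules and head variables of proof terms appears in \cite{CM18}.

\subsection{Comparison with other approaches}
Three further methods have been used for rules of this kind.
\begin{enumerate}
\item Adding a root to a Kripke model. This goes back to Smory\'nski \cite{S73}. Iemhoff and Passmann \cite{IP23} use it to determine the admissible rules of set theories that have Replacement in place of Collection. Related models give de Jongh's theorem for $\izf$ \cite{P20}.
\item Realizability by transfinite machines. The admissible rules of intuitionistic Kripke--Platek set theory are identified in this way in \cite{CGP}, and those of $\czf$ by Passmann \cite{P21}. So the case $T=\czf$ of Theorem \ref{main}(i) is his. Our proof does not use it.
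\item The Friedman--Dragalin translation. Uftring \cite{U26} has recently proved the independence of premise rule, for negated premises and an unbounded existential quantifier, for $\izf$ and for $\czf$ with Full Separation. This answers Problem 1.5 of \cite{FNR} for those theories.
\end{enumerate}
On the propositional side we adapt Iemhoff's tight predecessors \cite{I01} and Ghilardi's passage from extension properties to substitutions \cite{G99}. Smory\'nski \cite{S73} observed that Markov's principle survives the addition of a root if a classical end node is added too. Our Markov models impose such a condition at every node. The sentences of Lemma \ref{arith} come from a Solovay function \cite{S76}, in the variant known from Woodin's universal algorithm (see \cite{H18}).

\section{Intuitionistic set theory}

We use the language and axioms of \cite[Section 2]{FNR}, with constants for $\emptyset$ and $\omega$, and read $\neg\vp$ as $\vp\imp\bot$. Write $\vp\colon x\bowtie y$ for
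\[ \forall u\in x\,\exists v\in y\,\vp\ \land\ \forall v\in y\,\exists u\in x\,\vp. \]
$\czf$ consists of Extensionality, Pairing, Union, Infinity, Set Induction, Bounded Separation and the following two schemes.

\ax{Strong Collection} $\forall u\in x\,\exists v\,\vp\imp\exists y\,(\vp\colon x\bowtie y)$.

\ax{Subset Collection} $\exists z\,\forall w\,[\forall u\in x\,\exists v\in y\,\vp(u,v,w)\imp\exists y'\in z\,(\vp\colon x\bowtie y')]$.

\smallskip
Adding Full Separation and Powerset gives $\izf$. The other principles are as follows.

\ax{$\markov$} $\forall n\in\omega\,(\vp\lor\neg\vp)\land\neg\neg\exists n\in\omega\,\vp\imp\exists n\in\omega\,\vp$.

\ax{$\ac$} If $\forall n\in\omega\,\exists x\,\vp(n,x)$, then some function $f$ on $\omega$ satisfies $\forall n\in\omega\,\vp(n,f(n))$.

\ax{$\rdc$} If $\psi(x)$ and $\forall u\,(\psi(u)\imp\exists v\,(\psi(v)\land\vp(u,v)))$, then some function $f$ on $\omega$ satisfies $f(0)=x$ and $\forall n\in\omega\,\vp(f(n),f(n+1))$. The scheme $\dc$ is the case where $\psi(u)$ is $u\in z$.

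\ax{$\rea$} Every set is included in a regular set. An inhabited transitive set $z$ is \emph{regular} if for every $x\in z$ and every set $R$ with $\forall u\in x\,\exists v\in z\,\pair{u,v}\in R$ there is $y\in z$ with $(\pair{u,v}\in R)\colon x\bowtie y$.

\ax{$\pax$} Every set is the image of a \emph{projective} set, that is, of a set $p$ such that every $p$-indexed family of inhabited sets has a choice function.

\smallskip
All standard theories are contained in $\zfc$. We use the fact that in $\czf$ any class of rules, each with a set of premises, has a least closed class \cite{AR01}. A \emph{$\Sigma^0_1$ sentence} has the form $\exists n\in\omega\,\chi(n)$ with $\chi$ primitive recursive. Up to equivalence in $\czf$, these sentences include $\top$ and $\bot$ and are closed under $\land$ and $\lor$.

\section{Terms with exceptions}

Let $\Lambda$ be the set of untyped $\lambda$-terms, coded by numbers. Between terms, $=$ means $\beta$-convertibility. We reserve variables $\varepsilon_0,\varepsilon_1,\dots$, which are never bound. Put
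\[ \mb I=\lambda x.x,\qquad \mb p=\lambda xyf.fxy,\qquad \mb l=\lambda xfg.fx,\qquad \mb r=\lambda xfg.gx, \]
and write $a_0$ for $a(\lambda xy.x)$ and $a_1$ for $a(\lambda xy.y)$. The numerals are $\bar0=\mb l\,\mb I$ and $\overline{n+1}=\mb r\,\bar n$. Recursion equations are solved with a fixed point combinator. In particular, closed terms can compare numerals and perform recursion on them.

\begin{definition}
A term $a$ \emph{raises} $i$ if $a=\varepsilon_ib^1\cdots b^j$ for some $j\ge0$ and terms $b^1,\dots,b^j$. It \emph{returns} $n$ if $a=\mb p\,\bar n\,c$ for some $c$.
\end{definition}

Both notions are $\Sigma^0_1$. If $a$ raises $i$, then so do $ab$, $a_0$ and $a_1$. The Church--Rosser theorem, which is provable in $\ha$, gives the following facts. A term raises at most one number, returns at most one number, and does not do both. If it raises $i$, then $\varepsilon_i$ occurs in it. Finally $\mb l\,b\ne\mb r\,c$, and $\mb l\,b=\mb l\,c$ implies $b=c$.

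\section{Realizability with truth and exceptions}

In this section and the next we reason in a fixed standard theory $T$.

\subsection{The realizability structure}
Fix a class $H\subseteq\omega$, given by any formula with parameters. It lists the exceptions that are permitted outright.

\begin{definition}[worlds]
If $T$ includes Full Separation, a \emph{world} is a finite subset of $\omega$. Otherwise a world is any subset of $\omega$. For worlds $k,h$ and a term $a$ let
\[ k\le h\iff\forall i\in k\,(i\in h\lor i\in H),\qquad \exc_h(a)\iff\exists i\,(a\text{ raises }i\land\{i\}\le h). \]
\end{definition}

The relation $\le$ is a preorder in which $\emptyset$ is least and $k\cup h$ is a join.

\begin{definition}[names]
The class of \emph{names} is generated by one clause: a set of triples $\pair{k,b,u}$, where $k$ is a world, $b\in\Lambda$ and $u$ is a name, is a name. For a name $x$ let
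\[ x^\circ=\{u^\circ\mid\pair{k,b,u}\in x\},\qquad |x|=\{u\mid\pair{k,b,u}\in x\}\cup\{\emptyset\}. \]
\end{definition}

Every set $c$ has the name $\check c=\{\pair{\emptyset,\mb I,\check d}\mid d\in c\}$, with $\check c^\circ=c$. The constant $\emptyset$ is interpreted by the empty name, and $\omega$ by
\[ \dot\omega=\{\pair{\emptyset,\bar n,\dot n}\mid n\in\omega\},\qquad\text{where}\quad \dot n=\{\pair{\emptyset,\bar m,\dot m}\mid m<n\}. \]
Then $\dot n^\circ=n$ and $\dot\omega^\circ=\omega$. If $\vp$ has names as parameters, $\vp^\circ$ results from replacing each parameter $x$ by $x^\circ$.

\subsection{Defining realizability}
There are two \emph{modes}, which we treat together.
\begin{itemize}
\item In the \emph{truth mode}, $H$ is arbitrary and $[\vp]$ stands for $\vp^\circ$.
\item In the \emph{total mode}, $H=\omega$ and $[\vp]$ stands for $\top$.
\end{itemize}
As in \cite{R05}, bounded quantifiers are primitive.

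\begin{definition}
For a term $a$, a world $h$ and a sentence $\vp$ with names as parameters, define $a\fo_h\vp$ as follows.
\begin{align*}
a&\fo_h\bot &&\iff \exc_h(a)\land[\bot]\\
a&\fo_h\vp\land\psi &&\iff a_0\fo_h\vp\ \land\ a_1\fo_h\psi\\
a&\fo_h\vp\lor\psi &&\iff (\exc_h(a)\land[\vp\lor\psi])\ \lor\ \exists b\,(a=\mb l\,b\land b\fo_h\vp)\\
&&&\qquad\quad\lor\ \exists b\,(a=\mb r\,b\land b\fo_h\psi)\\
a&\fo_h\vp\imp\psi &&\iff \forall k\,\forall b\,(b\fo_k\vp\imp ab\fo_{h\cup k}\psi)\\
a&\fo_h\forall u\in x\,\vp(u) &&\iff \forall\pair{k,b,u}\in x\ ab\fo_{h\cup k}\vp(u)\\
a&\fo_h\exists u\in x\,\vp(u) &&\iff (\exc_h(a)\land[\exists u\in x\,\vp(u)])\\
&&&\qquad\quad\lor\ \exists\pair{k,b,u}\in x\,\exists c\,(k\le h\land a=\mb p\,b\,c\land c\fo_h\vp(u))\\
a&\fo_h\forall x\,\vp(x) &&\iff a\fo_h\vp(x)\text{ for all names }x\\
a&\fo_h\exists x\,\vp(x) &&\iff a\fo_h\vp(x)\text{ for some name }x\\
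a&\fo_hx\in y &&\iff a\fo_h\exists u\in y\,(x=u)\\
a&\fo_hx=y &&\iff a\fo_h\forall u\in x\,(u\in y)\land\forall u\in y\,(u\in x)
\end{align*}
\end{definition}

When unfolded, the last two clauses form a class of rules with sets of premises. We take the least closed class, so the definition is available in $\czf$.

\begin{lemma}\label{basic}
In both modes:
\begin{enumerate}[\rm(i)]
\item if $a\fo_h\vp$, $a=a'$ and $h\le h'$, then $a'\fo_{h'}\vp$;
\item if $a\fo_h\vp$, then $[\vp]$;
\item if $\exc_h(a)$ and $[\vp]$, then $a\fo_h\vp$.
\end{enumerate}
\end{lemma}
\begin{proof}
For atomic formulas, (i) and (ii) follow by induction on the inductive definition. For (ii) note that the clause for $x=y$ inspects every triple of $x$ and of $y$, whatever its world. Part (iii) holds for membership by definition. It follows for equality because $a_0b$ and $a_1b$ raise whatever $a$ raises.

Now use simultaneous induction on $\vp$, and consider an implication $\vp\imp\psi$. For (ii), let $a$ realize it and assume $[\vp]$. Then $\varepsilon_0\fo_{\{0\}}\vp$ by (iii). So $a\varepsilon_0$ realizes $\psi$, and $[\psi]$ follows. For (iii), let $b\fo_k\vp$. Then $[\vp]$, hence $[\psi]$, and also $\exc_{h\cup k}(ab)$. So $ab\fo_{h\cup k}\psi$. The quantifier cases use that every set is $x^\circ$ for a name $x$, and that every element of $x^\circ$ comes from a triple of $x$. The remaining cases are immediate.
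\end{proof}

\subsection{Bounded formulas}

\begin{lemma}\label{small}
Let $\vp(u)$ be bounded, or arbitrary if $T$ includes Full Separation. For every set $U$ of names there is a name $y$, all of whose triples end in an element of $U$, such that for $u\in U$
\[ a\fo_h\vp(u)\iff\exists k\,(\pair{k,a,u}\in y\land k\le h). \]
\end{lemma}
\begin{proof}
With Full Separation the worlds form a set, and we take all $\pair{k,a,u}$ with $u\in U$ and $a\fo_k\vp(u)$. So assume that all subsets of $\omega$ are worlds. Call a class $X$ of worlds \emph{generated} if there is a set $G$ of worlds with $h\in X\iff\exists k\in G\,(k\le h)$.

Let $(X_j)_{j\in J}$ be a definable family of generated classes, indexed by a set. By Strong Collection and Union there is a set $D$ of pairs such that
\begin{equation}\label{D}
h\in X_j\iff\exists k\,(\pair{j,k}\in D\land k\le h).
\end{equation}
We need three closure properties.

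\emph{Unions.} $\bigcup_jX_j$ is generated by the range of $D$.

\emph{Intersections.} Apply Subset Collection to $J$ and $D$, with $h$ in the role of $w$. We obtain a set $Z$ with the following property. For each $h\in\bigcap_jX_j$ there is $R\in Z$ such that $R\subseteq D$, the domain of $R$ is $J$, and $k\le h$ for all $\pair{j,k}\in R$. Hence $\bigcap_jX_j$ is generated by the worlds $\bigcup\operatorname{ran}R$, where $R\in Z$ is a subset of $D$ with domain $J$.

\emph{Shifts.} If $G$ generates $X$ and $l$ is a world, then
\[ \{h\mid h\cup l\in X\}=\bigcup_{k\in G}\ \bigcap_{i\in k}\ \{h\mid i\in l\lor\{i\}\le h\}. \]
The innermost class is generated by $\{\{i\}\}\cup\{\emptyset\mid i\in l\}$. So the left side is generated.

We claim that $X(a,\psi)=\{h\mid a\fo_h\psi\}$ is generated for all terms $a$ and all bounded $\psi$. The condition $\exc_h(a)\land[\psi]$ defines the class generated by the set $\{\{i\}\mid a\text{ raises }i\land[\psi]\}$. Apart from this condition, the clauses for $\bot$, $\land$, $\lor$ and the bounded quantifiers involve only unions, intersections and shifts. Induction on $x$ therefore proves the claim for $x=z$ and $z=x$, for all $z$ and $a$ at once. The claim for membership follows.

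In the induction on $\psi$ only implication remains. Take $D$ as in \eqref{D} for the family $(X(b,\psi))_{b\in\Lambda}$. By Lemma \ref{basic}(i),
\[ X(a,\psi\imp\chi)=\bigcap_{\pair{b,k}\in D}\{h\mid h\cup k\in X(ab,\chi)\}, \]
and this class is generated. The claim is proved. The lemma is \eqref{D} for the family $X(a,\vp(u))$ indexed by $\Lambda\times U$.
\end{proof}

\section{Realizing the axioms}

\begin{theorem}[soundness]\label{sound}
For every sentence $\theta$ provable in $T$ there is a closed term $\mb e$ such that, for every class $H$, $T$ proves $\mb e\fo_\emptyset\theta$ in the truth mode. If $T$ is plain, then $T$ also proves $\mb e\fo_\emptyset\theta$ in the total mode, for the same $\mb e$.
\end{theorem}
\begin{proof}
No term below depends on $H$ or on the mode. By Lemma \ref{basic}(i), finitely many hypotheses can be taken to be realized at one world $h$.

A realizer $a$ of a disjunction, a bounded existential formula or a membership is used by applying it to terms that treat the ordinary cases:
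\[ (\mb l\,b)fg=fb,\qquad(\mb r\,b)fg=gb,\qquad(\mb p\,b\,c)f=fbc. \]
If instead $\exc_h(a)$, the result is exceptional too. It then realizes the goal by Lemma \ref{basic}(ii) and (iii), since the goal is always a consequence of formulas that are realized. We leave this case tacit.

\ax{Logic} Assign the usual $\lambda$-terms to natural deductions, with $\mb p$, $\mb l$, $\mb r$ for the introductions of $\land$ and $\lor$. The rules for unbounded quantifiers and the rule for $\bot$ leave the term unchanged. By induction on deductions, the term realizes the conclusion at $h$ whenever its variables are replaced by realizers at $h$ of the open assumptions. So closed terms take us from realized formulas to their logical consequences, and we may verify any equivalent form of an axiom.

\ax{Equality} Let $\mb i=\mb p\,(\lambda b.\mb p\,b\,\mb i)(\lambda b.\mb p\,b\,\mb i)$, and write $b^+$ for $\mb p\,b\,\mb i$. By induction on $x$ we have $\mb i\fo_\emptyset x=x$ and
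\[ b^+\fo_ku\in x\quad\text{for all }\pair{k,b,u}\in x. \]
Symmetry is realized by $\mb s=\lambda a.\mb p\,a_1a_0$. Choose $\mb t$ and $\mb m$ with
\begin{align*}
\mb m\,c\,a&=c\,(\lambda be.\,a_0b\,(\lambda b'e'.\,\mb p\,b'(\mb t\,e\,e'))),\\
\mb t\,a\,a'&=\mb p\,(\lambda b.\,\mb m\,(a_0b)\,a')\,(\lambda b.\,\mb m\,(a'_1b)(\mb s\,a)).
\end{align*}
By induction on $y$, the term $\mb m$ takes realizers of $x\in y$ and $y=z$ to a realizer of $x\in z$, and $\mb t$ takes realizers of $x=y$ and $y=z$ to a realizer of $x=z$. Indeed, $\mb m$ calls $\mb t$ only with a middle name taken from a triple of $y$. If $a$ realizes $x=y$ and $c$ realizes $y\in z$, then $c\,(\lambda be.\mb p\,b\,(\mb t\,a\,e))$ realizes $x\in z$.

\ax{Bounded quantifiers} Suppose $\mb q$ takes realizers of $u=v$ and $\vp(v)$ to a realizer of $\vp(u)$. The two directions of $\forall u\in x\,\vp\leftrightarrow\forall u\,(u\in x\imp\vp)$ are realized by
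\[ \lambda ac.\,c\,(\lambda be.\mb q\,e\,(ab))\qquad\text{and}\qquad\lambda ab.\,a\,b^+. \]
Those of $\exists u\in x\,\vp\leftrightarrow\exists u\,(u\in x\land\vp)$ are realized by
\[ \mb w=\lambda a.\,a\,(\lambda bc.\mb p\,b^+c)\qquad\text{and}\qquad\lambda a.\,a_0(\lambda be.\mb p\,b\,(\mb q\,(\mb s\,e)\,a_1)). \]
Induction on $\vp$ now yields these equivalences, and a suitable $\mb q$, for all formulas. We record a sharper property of $\mb w$:
\begin{equation}\label{W}
\text{if }a\fo_h\exists u\in x\,\vp(u),\text{ then }\mb w\,a\fo_hu\in x\land\vp(u)\text{ for some }u\in|x|.
\end{equation}
When $a$ is exceptional, in the truth mode take $u\in|x|$ such that $u^\circ$ is a true witness. In the total mode take $u=\emptyset$.

\ax{Extensionality} Use $\lambda a.\mb p\,(\lambda b.a_0b^+)(\lambda b.a_1b^+)$.

\ax{Pairing} A fixed term realizes that $\{\pair{\emptyset,\bar0,x},\pair{\emptyset,\bar1,y}}\}$ has exactly the elements $x$ and $y$. Iterating, we get a name $\op(x,y)$ and a fixed realizer of the statement that it is the ordered pair of $x$ and $y$.

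\ax{Union} Let $y=\{\pair{\emptyset,\mb I,v}\mid u\in|x|,\ v\in|u|\}$. Then $\lambda bb'.\mb I^+$ realizes $\forall u\in x\,\forall v\in u\,(v\in y)$.

\ax{Infinity} Any term realizes $\forall u\in\dot0\,\bot$. By comparing numerals we compute from $\bar n$ a realizer of the bounded formula saying that $\dot m=\dot n\cup\{\dot n\}$, where $m=n+1$. This gives realizers of the statements that $\dot\omega$ contains the empty set, is closed under successor, and has only the empty set and successors of its elements as elements.

\ax{Set Induction} Let $\mb f\,a=a\,(\lambda b.\mb f\,a)$. If $a\fo_h\forall x\,(\forall u\in x\,\vp(u)\imp\vp(x))$, then $\mb f\,a\fo_h\vp(x)$ by induction on the name $x$.

\ax{Separation, bounded or full} Apply Lemma \ref{small} to $u\in x\land\vp(u)$ and $U=|x|$. For the resulting name $y$, the term $\mb I$ realizes $\forall u\in y\,(u\in x\land\vp(u))$, and $\lambda bc.(\mb p\,b^+c)^+$ realizes $\forall u\in x\,(\vp(u)\imp u\in y)$.

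\ax{Powerset} In this case the worlds form a set $W$. Let
\[ y=\{\pair{\emptyset,\mb I,w}\mid w\subseteq W\times\Lambda\times|x|\}. \]
Given a name $z$, let $w$ be a name for $\{u\in x\mid u\in z\}$ as just constructed. Then $\mb I^+$ realizes $w\in y$. By Extensionality and logic, a fixed term takes a realizer of $z\subseteq x$ to one of $z=w$, and hence to one of $z\in y$.

\ax{Strong Collection} Let $a\fo_h\forall u\in x\,\exists v\,\vp(u,v)$. For every $\pair{k,b,u}\in x$ there is a triple $\pair{k,b,v}$ with $v$ a name and $ab\fo_{h\cup k}\vp(u,v)$. Strong Collection for this relation between triples gives a name $y$. The term $\lambda b.\mb p\,b\,(ab)$ realizes both halves of $\vp\colon x\bowtie y$ at $h$.

\ax{Subset Collection} Let $D$ be the set of $\pair{k,b,v}$ with $v\in|y|$ and $\pair{k,b,u}\in x$ for some $u$. Suppose $a\fo_h\forall u\in x\,\exists v\in y\,\vp(u,v,w)$, and put $a'=\lambda b.(\mb w(ab))_1$. By \eqref{W}, for each $\pair{k,b,u}\in x$ there is $\pair{k,b,v}\in D$ with $a'b\fo_{h\cup k}\vp(u,v,w)$. Subset Collection gives a set $Z$, independent of $h$, $a$ and $w$, that contains a collecting set $y'\subseteq D$ for this relation. Take
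\[ z=\{\pair{\emptyset,\mb I,y'}\mid y'\in Z,\ y'\subseteq D\} \]
and finish as for Strong Collection, with $a'$ in place of $a$.

\ax{$\rea$} Given a name $x$, choose a regular set $Z$ with $x\in Z$ and $2\in Z$. It is closed under unordered pairs, hence under triples. The names in $Z$ form a set $N$, because the truth value of ``$u$ is a name'' is a subset of $1$ definable by recursion on $u$. Let $z=\{\pair{\emptyset,\mb I,u}\mid u\in N\}$, so that $|z|=N$. Then $\mb I^+$ realizes $x\in z$, and $\lambda bb'.\mb I^+$ realizes that $z$ is transitive.

Let $x'\in N$ and $a\fo_h\forall u\in x'\,\exists v\in z\,\vp$. The triples $\pair{k,b,v}$ supplied by \eqref{W}, as in the previous case, lie in $Z$. By Strong Collection and regularity they have a collecting set $y\in Z$. Then $y\in N$, and we finish as before.

\ax{$\ac$} For a sequence $(x_n)$ of names let $f=\{\pair{\emptyset,\bar n,\op(\dot n,x_n)}\mid n\in\omega\}$. A fixed term computes from $\bar n$ a realizer of $\pair{\dot n,x_n}\in f$. A fixed term also realizes that $f$ is a function on $\dot\omega$. For single-valuedness we must pass from $\bar n$, $\bar m$ and a realizer of $\dot n=\dot m$ to a realizer of $x_n=x_m$. If $n=m$, output $\mb i$. If, say, $n<m$, then $\bar n^+$ realizes $\dot n\in\dot m$, and the theorem $\forall x\,(x\notin x)$ gives a realizer of $\bot$.

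Now if $a\fo_h\forall n\in\omega\,\exists x\,\vp(n,x)$, use $\ac$ to choose names with $a\bar n\fo_h\vp(\dot n,x_n)$, and take $f$ as above.

\ax{$\rdc$} Let $c\fo_h\psi(x)$ and $a\fo_h\forall u\,(\psi(u)\imp\exists v\,(\psi(v)\land\vp(u,v)))$. Define terms $c^0=c$, $d^n=a\,c^n$ and $c^{n+1}=(d^n)_0$. Apply $\rdc$ to the class of pairs $\pair{n,u}$ with $c^n\fo_h\psi(u)$. We get names $x_n$ with $x_0=x$ and $(d^n)_1\fo_h\vp(x_n,x_{n+1})$. A fixed term computes $d^n$ from $a$, $c$ and $\bar n$, so the name $f$ above is a witness.

\ax{$\dc$} Let $c\fo_hx\in z$ and $a\fo_h\forall u\,(u\in z\imp\exists v\in z\,\vp(u,v))$. Define $c^n$ as before, but with $d^n=\mb w(a\,c^n)$. Take $y$ from Lemma \ref{small} for the formula $u\in z$ and $U=|z|\cup\{x\}$. Let $D$ be the set of $\pair{n,k,u}$ with $\pair{k,c^n,u}\in y$. By \eqref{W}, for each $\pair{n,k,u}\in D$ there is $\pair{n+1,l,v}\in D$ with
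\[ l\le h\cup k\qquad\text{and}\qquad(d^n)_1\fo_{h\cup k}\vp(u,v). \]
Apply $\dc$, starting from some $\pair{0,k_0,x}\in D$ with $k_0\le h$. In the resulting sequence $\pair{n,k_n,x_n}$ we have $k_n\le h$ for all $n$. Finish as for $\rdc$.

\smallskip
The last two principles are verified in the truth mode only.

\ax{$\markov$} Choose $\mb g$ with $\mb g\,a\,\bar m=a\,\bar m\,(\mb p\,\bar m)(\lambda b.\mb g\,a\,\overline{m+1})$. Suppose that $a\fo_h\forall n\in\omega\,(\vp\lor\neg\vp)$ and that $\neg\neg\exists n\in\omega\,\vp$ is realized. By Lemma \ref{basic}(ii) and $\markov$ there is $n$ with $\vp^\circ(n)$. Nothing realizes $\neg\vp(\dot n)$. Downward induction on $m\le n$ therefore shows $\mb g\,a\,\bar m\fo_h\exists n\in\omega\,\vp$. Take $m=0$.

\ax{$\pax$} Given a name $x$, let $j\mapsto\pair{k_j,b_j,u_j}$ map a projective set $J$ onto $x$. Put $p=\{\pair{k_j,b_j,\check\jmath}\mid j\in J\}$. For any family $(v_j)$ of names, a fixed term realizes that $\{\pair{k_j,b_j,\op(\check\jmath,v_j)}\mid j\in J\}$ is a function on $p$. Single-valuedness is realized using $\mb i$, since by Lemma \ref{basic}(ii) a realizer of $\check\imath=\check\jmath$ exists only if $i=j$. Taking $v_j=u_j$ gives a surjection from $p$ onto $x$. If $a\fo_h\forall w\in p\,\exists v\,\vp$, then Strong Collection and projectivity give names $v_j$ with $ab_j\fo_{h\cup k_j}\vp(\check\jmath,v_j)$. So a fixed term realizes that $p$ is projective.
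\end{proof}

\begin{lemma}\label{sigma}
For every $\Sigma^0_1$ sentence $S$ there is a closed term $\mb c$ such that $T$ proves $S\imp\mb c\fo_\emptyset S$ in the truth mode and, if $T$ is plain, in the total mode.
\end{lemma}
\begin{proof}
Let $S$ be $\exists n\in\omega\,\chi(n)$. Let $\mb d$ be the realizer of $\forall n\in\omega\,(\chi\lor\neg\chi)$ given by Theorem \ref{sound}, and put $\mb c=\mb g\,\mb d\,\bar0$. The closed term $\mb d\,\bar n$ raises nothing. By the truth mode, it has the form $\mb l\,b$ if $\chi(n)$ and the form $\mb r\,b$ otherwise. In the first case $b$ is unique up to conversion, so it realizes $\chi(\dot n)$ in each mode under consideration. If $n$ is the least witness of $S$, then $\mb c=\mb p\,\bar n\,b$.
\end{proof}

\section{Derived rules}\label{derived}

\subsection{Splitting}

\begin{theorem}\label{numerical}
Let $T$ be standard, let $S$ be a $\Sigma^0_1$ sentence, and let $\Gamma(\bm x)=\bigwedge_{i<m}(\alpha_i(\bm x)\imp\beta_i(\bm x))$. Suppose
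\[ T\vdash\forall\bm x\,(S\land\Gamma(\bm x)\imp\exists n\in\omega\,\vp(\bm x,n)). \]
Then there is a term $t$ with the following properties.
\begin{enumerate}[\rm(i)]
\item $T$ proves: whenever $S\land\Gamma(\bm x)$, either $t$ raises some $i<m$ with $\alpha_i(\bm x)$, or $t$ returns some $n$ with $\vp(\bm x,n)$.
\item If $T$ is plain, $T$ proves: if $S$, then $t$ raises some $i<m$ or returns some $n$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write the hypothesis as an iterated implication with premises $S$, $\alpha_0\imp\beta_0$, \dots, $\alpha_{m-1}\imp\beta_{m-1}$, and let $\mb e$ be its realizer. With $\mb c$ from Lemma \ref{sigma}, put
\[ t=\mb e\,\mb c\,\varepsilon_0\cdots\varepsilon_{m-1}. \]

(i) Argue in $T$ and assume $S\land\Gamma(\bm x)$. Use the truth mode with $H=\{i<m\mid\alpha_i(\bm x)\}$. We claim that $\varepsilon_i\fo_\emptyset\alpha_i(\check{\bm x})\imp\beta_i(\check{\bm x})$. Let $b\fo_k\alpha_i(\check{\bm x})$. By Lemma \ref{basic}(ii), $\alpha_i(\bm x)$ holds. So $i\in H$, and $\beta_i(\bm x)$ holds by $\Gamma(\bm x)$. Lemma \ref{basic}(iii) gives $\varepsilon_ib\fo_k\beta_i(\check{\bm x})$, as claimed.

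It follows that $t\fo_\emptyset\exists n\in\omega\,\vp(\check{\bm x},n)$. So either $t$ raises an element of $H$, or $t=\mb p\,\bar n\,c$ with $c\fo_\emptyset\vp(\check{\bm x},\dot n)$. In the second case $\vp(\bm x,n)$ holds.

(ii) In the total mode each $\varepsilon_i$ realizes every formula. So if $S$ holds, $t$ realizes a formula beginning with $\exists n\in\omega$. It therefore raises or returns a number. It contains no $\varepsilon_i$ with $i\ge m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{split}]
Apply Theorem \ref{numerical} with $\bigvee_{m\le i<r}(n=i\land\alpha_i)$ as $\vp$. Let $S_i$ say that $t$ raises $i$ if $i<m$, and that $t$ returns $i$ if $m\le i<r$. Add to $S_0$ the disjunct ``$t$ returns a number outside $[m,r)$''. Since $t$ has at most one outcome, part (i) gives the two displayed statements. Part (ii) gives the last one.
\end{proof}

\subsection{Independence of premise}

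\begin{corollary}\label{ipr}
Every plain theory is closed under
\[ \frac{\forall\bm x\,(\neg\psi(\bm x)\imp\exists n\in\omega\,\vp(\bm x,n))}{\exists n\in\omega\,\forall\bm x\,(\neg\psi(\bm x)\imp\vp(\bm x,n))}\,. \]
\end{corollary}
\begin{proof}
Apply Theorem \ref{numerical} with $S=\top$ and $\Gamma=(\psi\imp\bot)$. If $t$ returns $n$, this $n$ works. If $t$ raises $0$, then $\neg\psi(\bm x)$ implies $\psi(\bm x)$, and any $n$ works.
\end{proof}

\subsection{Visser's rules}
From now on the metatheory is classical. A rule $A/B$ \emph{holds} in a Heyting algebra if every valuation that gives $A$ the value $1$ gives $B$ the value $1$. Thus a rule is admissible in $T$ iff it holds in the Lindenbaum algebra $\HH_T$ of sentences of $T$.

\begin{definition}\label{algebra}
A \emph{splitting algebra} is a Heyting algebra $\HH$ with a sublattice $\Sigma\ni0,1$ that has the following property. Let $s\in\Sigma$, let $\gamma=\bigwedge_{i<m}(a_i\imp b_i)$, and suppose $s\land\gamma\le\bigvee_{m\le i<r}a_i$. Then there are $s_0,\dots,s_{r-1}\in\Sigma$ with
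\[ s\land\gamma\le\textstyle\bigvee_{i<r}s_i\qquad\text{and}\qquad s\land\gamma\land s_i\le a_i\quad(i<r). \]
Such a splitting is \emph{total} if $s\le\bigvee_{i<r}s_i$. A \emph{Markov algebra} is a splitting algebra in which $\neg\neg s=s$ for all $s\in\Sigma$.
\end{definition}

The case $r=0$ is trivial. So by Theorem \ref{split}, $\HH_T$ with the $\Sigma^0_1$ sentences is a splitting algebra. It is a Markov algebra if $T$ includes $\markov$.

\begin{lemma}\label{visser}
Let $\gamma=\bigwedge_{i<m}(a_i\imp b_i)$ and $(\gamma\imp a_m\lor a_{m+1})\lor c=1$ in $\HH$. Then $\bigvee_{i<m+2}(\gamma\imp a_i)\lor c=1$, provided that either
\begin{enumerate}[\rm(i)]
\item $\HH=\HH_T$ for a plain theory $T$, or
\item $\HH$ is a Markov algebra and $\neg\neg\gamma=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
A splitting with no implications gives $s,s'\in\Sigma$ with $s\lor s'=1$, $s'\le c$ and $s\land\gamma\le a_m\lor a_{m+1}$. Split the last inequality. In case (i) the splitting can be taken total. In case (ii) it is total, because
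\[ s\le\neg\neg(s\land\gamma)\le\neg\neg\textstyle\bigvee_is_i=\bigvee_is_i. \]
Since $s\land s_i\le\gamma\imp a_i$, we get $s\le\bigvee_i(\gamma\imp a_i)$.
\end{proof}

\section{Markov algebras and Markov models}

\subsection{Prime filters}

\begin{lemma}\label{tight}
Let $P_0,\dots,P_n$ be prime filters of a splitting algebra, let $Q$ be their intersection, and suppose $P_0\cap\Sigma\subseteq Q$. Then there is a prime filter $P\subseteq Q$ such that $P\cap\Sigma=P_0\cap\Sigma$ and
\[ \text{if }(c\imp d)\in Q\text{ and }c\notin P,\text{ then }(c\imp d)\in P. \]
\end{lemma}
\begin{proof}
Let $F\subseteq Q$ be the filter generated by $P_0\cap\Sigma$ and all $(a\imp b)\in Q$ with $a\notin Q$. Let $I$ be the ideal generated by the complement of $Q$. Suppose $F$ meets $I$. Then we have an inequality as in Definition \ref{algebra}, with $s\land\gamma\in Q$ and $a_i\notin Q$ for all $i<r$. Split it. As $P_0$ is prime, some $s_i$ lies in $P_0\cap\Sigma\subseteq Q$. Then $a_i\in Q$, a contradiction.

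Let $P\supseteq F$ be maximal among the filters disjoint from $I$. It is prime and contained in $Q$, so $P\cap\Sigma=P_0\cap\Sigma$. Suppose that $(c\imp d)\in Q\setminus P$ and $c\notin P$. Take a prime filter $P'\supseteq P$ containing $c$ but not $d$. By maximality $P'$ meets $I$, so it contains some $a\notin Q$. But $a\imp(c\imp d)$ belongs to $F$. Hence $d\in P'$, a contradiction.
\end{proof}

\begin{lemma}\label{top}
In a Markov algebra every prime filter $P$ is contained in a maximal filter $M$ with $M\cap\Sigma=P\cap\Sigma$.
\end{lemma}
\begin{proof}
It suffices that $P\cup\{\neg s\mid s\in\Sigma\setminus P\}$ generates a proper filter. Otherwise $P$ contains $\neg\neg(s_1\lor\dots\lor s_n)=s_1\lor\dots\lor s_n$ for some $s_i\in\Sigma\setminus P$, which is impossible.
\end{proof}

\subsection{Types}
Let $X$ be a finite set of propositional formulas closed under subformulas.

\begin{definition}
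A \emph{type} is a set $\tau\subseteq X$ with $\bot\notin\tau$ that satisfies the following for all compound formulas in $X$.
\begin{itemize}
\item $C\land D\in\tau$ iff both conjuncts are in $\tau$, and $C\lor D\in\tau$ iff some disjunct is.
\item If $(C\imp D)\in\tau$ and $C\in\tau$, then $D\in\tau$. If $D\in\tau$, then $(C\imp D)\in\tau$.
\end{itemize}
A type $\tau$ is a \emph{root} of a set $F$ of types if $\tau\subseteq\bigcap F$ and $\tau$ contains every $(C\imp D)\in\bigcap F$ with $C\notin\tau$. Here $\bigcap\emptyset=X$, and the roots of $\emptyset$ are called \emph{classical}.
\end{definition}

A classical type is determined by its atoms. If $F$ has a least element, that element is a root of $F$. For a node $w$ of a Kripke model, let $\tp(w)$ be the set of formulas of $X$ forced at $w$. It is a root of $\{\tp(w')\mid w'>w\}$. There is a converse.

\begin{lemma}\label{truth}
Assign to each $w$ in a finite poset a type $\tau(w)$ that is a root of $\{\tau(w')\mid w'>w\}$. Let $w$ force the atoms in $\tau(w)$. Then $\tp(w)=\tau(w)$.
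\end{lemma}
\begin{proof}
Use induction on formulas. Only implication needs comment. If $(C\imp D)\in\tau(w)$, it lies in $\tau(w')$ for all $w'\ge w$, and so it is forced at $w$. Conversely, let $w$ force it. By downward induction on $w$, it lies in $\tau(w')$ for all $w'>w$. If $C\notin\tau(w)$, the root condition puts it in $\tau(w)$. Otherwise $w$ forces $D$, so $D\in\tau(w)$, and again $(C\imp D)\in\tau(w)$.
\end{proof}

Given a valuation in a Heyting algebra and a prime filter $P$, let $\tp(P)$ be the type consisting of the formulas of $X$ with value in $P$. It is classical if $P$ is maximal. In Lemma \ref{tight}, $\tp(P)$ is a root of $\{\tp(P_0),\dots,\tp(P_n)\}$.

\subsection{Markov models}
Fix a rule $A/B$. Let $X$ consist of $\bot$, the subformulas of $A$ and $B$, and the negations of their atoms.

\begin{definition}\label{model}
A \emph{Markov model of $A$} is a Kripke model on a finite rooted tree $K$, together with a set $\CC_k$ of types and a classical type $v_k\in\CC_k$ for each node $k$, such that
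\begin{enumerate}[(M1)]
\item $A$ belongs to every type in $\CC_k$;
\item $\tp(k)\in\CC_k$ and $\tp(k)\subseteq v_k$;
\item $\CC_l\subseteq\CC_k$ whenever $k\le l$;
\item every $F\subseteq\CC_k$ with $v_k\in F$ has a root in $\CC_k$.
\end{enumerate}
It \emph{refutes} $B$ if its least node does not force $B$.
\end{definition}

\begin{lemma}\label{extract}
If $A/B$ fails in a Markov algebra, then some Markov model of $A$ refutes $B$. Its height and branching can be taken to be at most $|X|$.
\end{lemma}
\begin{proof}
Fix a valuation that gives the value $1$ to $A$ but not to $B$. We build a tree of prime filters $P_k$, starting from one whose type omits $B$. For each $(C\imp D)\in X\setminus\tp(P_k)$ with $C\notin\tp(P_k)$, give $k$ a child whose filter extends $P_k$ and whose type contains $C$ but not $D$. Types grow strictly along branches, which gives the bounds. By Lemma \ref{truth} we get a Kripke model with $\tp(k)=\tp(P_k)$.

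Let $\CC_k$ be the set of types of prime filters containing $P_k\cap\Sigma$. Let $v_k=\tp(M_k)$, where $M_k\supseteq P_k$ is given by Lemma \ref{top}. Then (M1)--(M3) hold. For (M4), represent the members of $F$ by prime filters containing $P_k\cap\Sigma$, with $M_k$ representing $v_k$. Apply Lemma \ref{tight} with $M_k$ as the first filter.
\end{proof}

\section{Admissible rules}

\subsection{With Markov's principle}
Add to the propositional language an infinite stock of \emph{$\Sigma$-atoms}. A \emph{$\Sigma$-formula} is built from these by $\top$, $\bot$, $\land$ and $\lor$. The formulas $A$ and $B$ contain no $\Sigma$-atoms.

\begin{definition}[the calculus $\sf M$]\label{calculus}
A \emph{derivation from $A$} is a finite sequence of formulas. Each one is $A$, or an $\ipc$-consequence of earlier ones, or $\neg\neg s\imp s$ for a $\Sigma$-formula $s$, or is obtained from an earlier one by
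\[ \frac{s\land\Gamma\imp\bigvee_{m\le i<r}C_i}{s\land\Gamma\imp\bigl(\bigvee_{i<r}s_i\bigr)\land\bigwedge_{i<r}(s_i\imp C_i)}\,. \]
Here $s$ is a $\Sigma$-formula, $\Gamma=\bigwedge_{i<m}(C_i\imp D_i)$, and $s_0,\dots,s_{r-1}$ are distinct $\Sigma$-atoms that have not occurred earlier.
\end{definition}

\begin{theorem}\label{with}
Let $T$ be a standard theory that includes $\markov$. The following are equivalent.
\begin{enumerate}[\rm(1)]
\item $A/B$ is admissible in $T$.
\item $A/B$ holds in every Markov algebra.
\item No Markov model of $A$ refutes $B$.
\item $B$ is derivable from $A$ in $\sf M$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma \ref{extract} gives $(3)\Rightarrow(2)$, and $(2)\Rightarrow(1)$ holds because $\HH_T$ is a Markov algebra. The implication $(1)\Rightarrow(3)$ is Theorem \ref{construct}, proved in the final section.

For $(4)\Rightarrow(2)$, extend the given valuation along the derivation. Interpret the atoms introduced by the displayed rule by a splitting, and any other $\Sigma$-atom by $0$. Then every line has value $1$.

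For $(2)\Rightarrow(4)$, build an infinite derivation from $A$ that lists $A$, all formulas $\neg\neg s\imp s$ and all $\ipc$-consequences of its lines, and that applies the displayed rule to every line, in every way in which that line can be read as a premise. New atoms are available at each finite stage. The lines form a theory whose Lindenbaum algebra, with the $\Sigma$-formulas, is a Markov algebra in which $A$ has value $1$. By (2), $B$ is one of the lines.
\end{proof}

\begin{corollary}\label{dejongh}
Let $T$ be standard. Then every formula all of whose instances are provable in $T$ is a theorem of $\ipc$, and every rule admissible in $T$ is admissible in $\ipc$.
\end{corollary}
\begin{proof}
Every set $F$ of types has a root. To define one by recursion on formulas, omit $\bot$ and all atoms, and include $C\imp D$ iff it lies in $\bigcap F$ and $D$ is included whenever $C$ is.

Suppose $\ipc\nvdash B$. A finite tree refuting $B$ becomes a Markov model of $\top$ if $\CC_k$ is the set of all types and $v_k$ is the type of a leaf above $k$. By Theorem \ref{with}, some instance of $B$ is unprovable in $T+\markov$, hence in $T$. For the second claim, suppose $\ipc\vdash\theta A$ and $\ipc\nvdash\theta B$, and apply the first claim to $\theta B$.
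\end{proof}

\subsection{Without Markov's principle}

\begin{theorem}\label{without}
Every plain theory, and in particular $\izf$, has the same admissible rules as $\ipc$.
\end{theorem}
\begin{proof}
By Lemma \ref{visser}(i) the rules ${\sf V}_m$ hold in $\HH_T$. By Theorem \ref{known}(i), so do all admissible rules of $\ipc$. The converse is Corollary \ref{dejongh}.
\end{proof}

\subsection{Comparing the two systems}

\begin{theorem}\label{complexity}
Let $T$ be a standard theory that includes $\markov$.
\begin{enumerate}[\rm(i)]
\item $\sf KP$ is not admissible in $T$. Hence $T$ is not closed under the rule of Corollary \ref{ipr}, even for sentences.
\item The rule $(\neg\neg p\imp p)\imp p\lor\neg p\ /\ \neg p\lor\neg\neg p$ of Lemmon and Scott, which is not derivable in $\ipc$, is admissible in $T$.
\item Admissibility in $T$ is coNEXP-complete.
\end{enumerate}
\end{theorem}
\begin{proof}
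(i) Apply Lemma \ref{arith} below to the tree $K$ consisting of a least node and two leaves $k,l$. Let $C=\neg\neg(s_k\lor s_l)$. Then $T\vdash\sigma(C\imp s_k\lor s_l)$, while the least node of $K^+$ forces neither $C\imp s_k$ nor $C\imp s_l$. The rule of Corollary \ref{ipr} implies $\sf KP$, since a disjunction can be written with a numerical quantifier.

(ii) Apply Lemma \ref{visser}(ii) with $\gamma=(\neg\neg p\imp p)$. We get
\[ (\gamma\imp\neg\neg p)\lor(\gamma\imp p)\lor(\gamma\imp\neg p)=1. \]
Since $\neg\neg\gamma=1$, each disjunct is below $\neg\neg p$ or below $\neg p$.

(iii) By Theorem \ref{with} and Lemma \ref{extract}, a rule is inadmissible iff it has a refuting Markov model of size $2^{O(|X|\log|X|)}$. Condition (M4) depends only on the intersections $\bigcap F$, and these can be listed in exponential time. This gives the upper bound.

For hardness we reduce admissibility in $\ipc$ and use Theorem \ref{known}(iii). Let $f$ be a new atom, and let $C^f$ be $C$ with $f$ in place of $\bot$. Put
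\[ A^*=A^f\land\neg\neg f\land\textstyle\bigwedge_p(f\imp p), \]
where $p$ ranges over the atoms of $A$ and $B$. We show that $A/B$ is admissible in $\ipc$ iff $A^*/B^f$ is admissible in $T$.

Let $A/B$ be admissible in $\ipc$, and let $\sigma A^*=1$ in $\HH_T$. The elements above $\sigma f$ form a Heyting algebra with the same $\land,\lor,\imp$ and with least element $\sigma f$. Each of them has double negation $1$ in $\HH_T$. By Lemma \ref{visser}(ii) the rules ${\sf V}_m$ hold in this algebra, and hence so does $A/B$. Thus $\sigma B^f=1$.

Conversely, suppose $\ipc\vdash\theta A$ and $\ipc\nvdash\theta B$. Let $G=q\lor\neg q$ for a new atom $q$. Let $C^G$ result from $C$ by replacing $\bot$ with $G$ and each atom $p$ with $p\lor G$. Put $\theta'f=G$ and $\theta'p=(\theta p)^G$, so that $\theta'(C^f)=(\theta C)^G$. Then $\ipc\vdash\theta'A^*$. Add to a countermodel of $\theta B$ a new greatest node forcing all atoms, with $q$ true only there. Then $G$ holds only at the new node, and $(\theta B)^G$ fails. So $A^*/B^f$ is not admissible in $\ipc$, nor in $T$ by Corollary \ref{dejongh}.
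\end{proof}

\begin{remark}
Theorem \ref{split} allows free variables in the $\alpha_i$ and $\beta_i$. So the Lindenbaum algebra of all formulas is also a splitting algebra, and Theorem \ref{main} is unchanged if formulas with free variables may be substituted for atoms.
\end{remark}

\section{A direct construction of the refuting substitutions}\label{final}

It remains to turn a Markov model into sentences of set theory. We first find a propositional substitution, and then replace its atoms by $\Sigma^0_1$ sentences.

Let $K$ be a finite tree with least node $o$. Take atoms $s_k$ for $k\in K$, and let $\Xi_K$ be the conjunction of
\[ s_o,\qquad s_l\imp s_k\ \ (k\le l),\qquad\neg(s_k\land s_l)\ \ (k,l\text{ incomparable}),\qquad\neg\neg\bigvee_{l>k}s_l\imp\bigvee_{l>k}s_l\ \ (k\in K). \]
In a finite Kripke model of $\Xi_K$ each node $w$ has a \emph{position} $\pi(w)$, the largest $k$ such that $w$ forces $s_k$. The map $\pi$ is monotone. The last group of conjuncts says exactly that every node lies below or is equal to a maximal node with the same position.

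Let $K^+$ be $K$ with a new leaf $k^+$ attached immediately above each node $k$. Give both $k$ and $k^+$ the position $k$. This makes $K^+$ a model of $\Xi_K$.

\begin{lemma}\label{prop}
Suppose a Markov model of $A$ on the tree $K$ refutes $B$. Then there is a substitution $\theta$ of formulas in the atoms $s_k$ such that $\ipc\vdash\Xi_K\imp\theta A$ and the least node of $K^+$ does not force $\theta B$.
\end{lemma}
\begin{proof}
For $v_k\in F\subseteq\CC_k$ fix a root $\rho(k,F)\in\CC_k$ of $F$, choosing $\tp(k)$ whenever that type is a root of $F$. A \emph{state} is a pair $(Y,\tau)$ of a subset of $K$ and a type. Order the states by $(Y,\tau)\le(Y',\tau')$ iff $Y\supseteq Y'$ and $\tau\subseteq\tau'$.

\smallskip
(1) \emph{Assigning states.} In any finite model of $\Xi_K$ we define a state $q(w)=(Y(w),\tau(w))$ by downward recursion, in such a way that $\tau(w)\in\CC_{\pi(w)}$. Let $Y(w)=\{\pi(w')\mid w'\ge w\}$, whose least element is $\pi(w)$. Let $Z(w)$ be the set of states of the nodes $w'>w$, and $F(w)$ the set of their types.
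\begin{enumerate}[(a)]
\item If $Z(w)$ is empty, let $\tau(w)=v_{\pi(w)}$.
\item If $Z(w)$ has a least element, let $\tau(w)$ be its type.
\item Otherwise let $\tau(w)=\rho(\pi(w),F(w))$.
\end{enumerate}
If $w$ is not maximal, some maximal $w'>w$ has the same position. Hence $v_{\pi(w)}\in F(w)$ and $Y(w)=\bigcup_{w'>w}Y(w')$. Also $F(w)\subseteq\CC_{\pi(w)}$ by (M3), so (c) makes sense. In case (b) the least state has first component $Y(w)$. So it equals $q(w)$ and belongs to a node of position $\pi(w)$, which gives $\tau(w)\in\CC_{\pi(w)}$.

In all cases $\tau(w)$ is a root of $F(w)$. The map $q$ is monotone, and $q(w)=\Phi(\pi(w),Z(w))$ for a partial function $\Phi$ that does not depend on the model.

\smallskip
(2) \emph{Definability.} Call a property of nodes \emph{expressible} if, uniformly in finite models of $\Xi_K$, it is a Boolean combination of properties ``$w$ forces $C$''. If $R$ is expressible, then ``$R$ holds at all $w'\ge w$'' is defined by a single formula. To see this, put $R$ in conjunctive normal form and read each clause as an implication $\bigwedge C_i\imp\bigvee D_j$. It follows that ``$R$ holds at some $w'\ge w$'' is expressible too. Positions are clearly expressible.

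We show by downward induction on the state $q$ that ``$q(w)=q$'' is expressible. Call $w$ \emph{low} if $q(w)\not>q$. Let $Z^+(w)$ be the set of states greater than $q$ that occur at nodes $w'\ge w$. Call $w$ \emph{critical} if it is low and $\Phi(\pi(w),Z^+(w))=q$. By the induction hypothesis, being low and being critical are expressible. We claim that
\[ q(w)\ge q\iff\text{for every low }w'\ge w\text{ there is a critical }w''\ge w'. \]
For the forward direction let $w''\ge w'$ be maximal among the low nodes. Then $q(w'')=q$ and $Z(w'')=Z^+(w'')$, so $w''$ is critical.

For the converse we prove $q(w')\ge q$ by downward induction on $w'\ge w$. We may assume that $w'$ is low and that all states in $Z(w')$ are at least $q$. If $q\in Z(w')$, then $q(w')=q$ by (b). If not, no node strictly above $w'$ is low. Then $w'$ is itself critical and $Z(w')=Z^+(w')$, so again $q(w')=q$. This proves the claim. Finally, $q(w)=q$ iff $q(w)\ge q$ and $w$ is low.

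For an atom $p$, the property $p\in\tau(w)$ is therefore expressible. It is also upward closed, so it is defined by a formula $\theta p$. By Lemma \ref{truth}, for $C\in X$,
\[ w\text{ forces }\theta C\iff C\in\tau(w). \]
By (M1), $\theta A$ holds in all finite models of $\Xi_K$. The finite model property gives $\ipc\vdash\Xi_K\imp\theta A$.

\smallskip
(3) \emph{The model $K^+$.} Here $q(k^+)=(\{k\},v_k)$. We show by downward induction that $\tau(k)=\tp(k)$, where $\tp$ refers to the given Markov model.

Let $k$ be a leaf of $K$. Then $\tau(k)=v_k$ by (b). The classical types $\tp(k)\subseteq v_k$ are equal, because $X$ contains the negation of each of its atoms.

Let $k$ be any other node of $K$. No $w>k$ has $Y(w)=Y(k)$, so case (c) applies, with
\[ F(k)=\{\tp(l)\mid l>k\}\cup\{v_l\mid l\ge k\}. \]
The type $\tp(k)$ is a root of the first of these sets, and by (M2) it is contained in every member of the second. So it is a root of $F(k)$, and $\tau(k)=\tp(k)$ by the choice of $\rho$. In particular $B\notin\tau(o)$.
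\end{proof}

\begin{lemma}\label{arith}
Let $T$ be a standard theory that includes $\markov$. For every finite rooted tree $K$ there is a substitution $\sigma$ of $\Sigma^0_1$ sentences for the atoms $s_k$ such that $T\vdash\sigma\Xi_K$, and $T\nvdash\sigma C$ whenever the least node of $K^+$ does not force $C$.
\end{lemma}
\begin{proof}
Let $\zfc_m$ consist of the first $m$ axioms of $\zfc$, and let $\Box_m$ be its provability predicate. By the reflection theorem, $\zfc\vdash\Box_m\vp\imp\vp$ for each $m$ and each sentence $\vp$. Code proofs so that each has arbitrarily large codes.

By the recursion theorem define a primitive recursive sequence $(k_x,m_x)$, together with the sentences
\[ S_l=\exists x\,(k_x\ge l),\qquad L_l=S_l\land\neg\textstyle\bigvee_{j>l}S_j. \]
The sequence starts at $(o,\infty)$. Suppose $x$ codes a proof of $\neg L_l$ in $\zfc_m$, with $m$ least for this proof, and suppose $l\ge k_x$ and $m<m_x$. Then the sequence \emph{moves} to $(k_{x+1},m_{x+1})=(l,m)$. Otherwise it is unchanged. Put $\sigma s_k=S_k$. As $k_x$ is provably monotone and $T$ includes $\markov$, we have $T\vdash\sigma\Xi_K$.

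For each $m$, $\zfc$ proves that $m_x>m$ for all $x$. Indeed, argue in $\zfc$. There are only finitely many moves. If the last one is to $(l,m')$ with $m'\le m$, then $L_l$ holds and so does $\Box_m\neg L_l$, contradicting reflection. Two facts follow.

First, $\zfc+L_o$ is consistent. A proof of $\neg L_o$ would mean that the sequence really moves. Then $\zfc$ would verify $m_x=m$ for particular numbers $x$ and $m$, and so be inconsistent.

Second, for $k\le l$ and each $m$,
\begin{equation}\label{con}
\zfc\vdash L_k\imp\neg\Box_m\neg L_l,
\end{equation}
since such a proof would cause a further move after the sequence has become constant.

Let $\Delta$ be a complete consistent extension of $\zfc+L_k$, and let $l\ge k$. Then $\zfc+L_l$ is consistent with the $\Sigma^0_1$ sentences in $\Delta$. Otherwise $\zfc_m\vdash S\imp\neg L_l$ for one such sentence $S$ and all large $m$. Provable $\Sigma^0_1$-completeness would put $\Box_m\neg L_l$ in $\Delta$, contrary to \eqref{con}. Going up the tree, we thus find complete consistent theories $\Delta_k\supseteq\zfc+L_k$ whose $\Sigma^0_1$ parts increase with $k$. They are maximal filters of $\HH_T$, and $S_j\in\Delta_k$ iff $j\le k$.

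Now assign a prime filter $P_w$ of $\HH_T$ to each $w\in K^+$, so that $P_w\cap\Sigma=\Delta_{\pi(w)}\cap\Sigma$. Let $P_{k^+}=\Delta_k$. Going down the tree, obtain $P_k$ by applying Lemma \ref{tight} to the filters $P_w$ with $w>k$, with $\Delta_k$ as the first one.

Let $C$ be a formula in the atoms $s_k$, and take types over its subformulas, under the valuation $\sigma$. Each $\tp(P_w)$ is a root of $\{\tp(P_{w'})\mid w'>w\}$, and its atoms are those that $w$ forces in $K^+$. By Lemma \ref{truth}, $w$ forces $C$ iff $\sigma C\in P_w$. So if $o$ does not force $C$, then $T\nvdash\sigma C$.
\end{proof}

\begin{theorem}\label{construct}
Let $T$ be a standard theory that includes $\markov$. If some Markov model of $A$ refutes $B$, then $A/B$ is not admissible in $T$. The counterexample can be built from $\Sigma^0_1$ sentences by propositional connectives.
\end{theorem}
\begin{proof}
Take $\theta$ from Lemma \ref{prop} and $\sigma$ from Lemma \ref{arith}. Then $T\vdash\sigma\theta A$ and $T\nvdash\sigma\theta B$.
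\end{proof}

\end{document}
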